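\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\dimsup}{\overline{\dim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Besicovitch sets in medium dimension]{A short proof of the
{\L}aba--Tao bound for Besicovitch sets in medium dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\L}aba and Tao proved that for every $n\geq4$ there is an $\eps_n>0$
such that Besicovitch sets in $\R^n$ have upper Minkowski dimension at
least $\frac{n+2}{2}+\eps_n$. We give a short, self-contained proof. It
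needs no x-ray estimate and no stickiness, planiness or graininess. The
tools are Cauchy--Schwarz, the pigeonhole principle and, when $n=4$, one
polynomial of bounded degree. After an initial rescaling the argument
stays at one scale, so it also applies to Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the two notions that appear in the theorem.

\begin{definition}
A subset of $\R^n$ is a \emph{Besicovitch set} if each direction is
represented by some unit segment inside it.
\end{definition}

\begin{definition}
Write $\Nb_\delta(E)$ for the set of points within $\delta$ of
$E\subset\R^n$. The \emph{upper Minkowski dimension} of $E$ is
\[ \dimsup(E)=n-\liminf_{\delta\to0}\log_\delta|\Nb_\delta(E)|. \]
\end{definition}

Wolff's hairbrush argument \cite{W} shows that Besicovitch sets have
dimension at least $\frac{n+2}2$. By 2000 this had been improved for
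$n\geq9$ by Katz and Tao \cite{KT1}, and, for upper Minkowski dimension,
for $n=3$ by Katz, {\L}aba and Tao \cite{KLT}. {\L}aba and Tao \cite{LT}
closed the gap with the following result.

\begin{theorem}\label{main}
For each $n\geq4$ there is an $\eps_n>0$ such that every Besicovitch set
$E\subset\R^n$ satisfies
\[ \dimsup(E)\geq\frac{n+2}{2}+\eps_n. \]
\end{theorem}

Much more is known now. Katz and Tao \cite{KT2} obtained Hausdorff
dimension $(2-\sqrt2)(n-4)+3$, which covers $n\geq5$. For $n=4$,
Hausdorff dimension greater than $3$ was reached by Guth and Zahl
\cite{GZ}, using polynomial partitioning, multilinear Kakeya estimates
and the polynomial Wolff axioms later verified in \cite{Z,KR}; see
\cite{KZ,RC} for improvements. Wang and Zahl \cite{WZ} proved the Kakeya
conjecture in $\R^3$. Manuscripts released by OpenAI in 2026 give the
conjecture in $\R^4$ \cite{O1} and, through local smoothing, in all
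dimensions \cite{O2}; see also \cite{XW}.

The aim here is a simple proof of Theorem \ref{main}. The original proof
starts from the x-ray estimate of \cite{LT1}, imports the multi-scale
structure theory of \cite{KLT}, and continues with a multilinear
inequality and a Radon transform bound. We use none of these, and we
quote no Kakeya estimate at all. The proof also gives the bound for
Hausdorff dimension (Remark \ref{hausdorff}). Our $\eps_n$ is effective,
but we do not compute it.

The paper is arranged as follows. Section \ref{notation} fixes notation.
In Section \ref{reduction} we turn a counterexample into an ``extremal''
configuration of points and lines. Section \ref{brush} shows that such a
configuration has lines in a large fraction of all directions, and that
each hairbrush covers a large fraction of its points. When $n\geq5$, we
find in Section \ref{high} an extremal subconfiguration with too few
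lines. When $n=4$, we find in Section \ref{surfaces} a ruled surface
which meets a large fraction of the lines and is controlled by boundedly
many of them. In Sections \ref{four} and \ref{poly} we pass one
polynomial through several such surfaces. It must then be small along
too many directions.

Several of the ideas are borrowed. Section \ref{reduction} is a form of
the standard bilinear, or robust transversality, reduction
\cite{TVV,GZ}. Section \ref{brush} is the argument of C\'ordoba \cite{C}
and Wolff \cite{W}. The auxiliary point in Section \ref{high}, and the
use of a Kakeya bound on the lines attached to it, come from Katz and
Tao \cite{KT2}; extremality lets us reduce their method to one pruning
step. Lemma \ref{slab} is a variant of the slab estimates in
\cite[Section 8]{LT}. The closest precedent for our case $n=4$ is Tao's
finite field theorem \cite{T}, whose proof finds reguli meeting most of
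the lines. The polynomial step follows Dvir \cite{D} and Guth and Katz
\cite{GK}, and it ends with a weak case of the polynomial Wolff axioms.
What appears to be new is the construction of the surfaces by
pigeonholing over the hyperplanes through one fixed line, and the use of
interpolation in place of the geometry of reguli. Because of this we
never need lines to be quantitatively skew, and Tao's plan can be
carried out in $\R^4$ at a single scale.

\section{Notation and preliminaries}\label{notation}

Fix $n\geq4$ and put $d=\frac{n+2}2$, so that $n-d=d-2\geq1$. The number
$\eps>0$ is small depending on $n$. The number $N$ is a power of $2$,
large depending on $\eps$, and $\delta=1/N$.

We write $A\lesssim B$ or $A=O(B)$ for $|A|\leq CB$, and
$A\lessapprox B$ for $|A|\leq C_\eps N^{C\eps}B$. Here $C$ is
independent of $\eps$ and $N$, and $C_\eps$ is independent of $N$. The
two-sided versions are $\sim$ and $\approx$. In particular
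$\log N\lessapprox1$, while $N^c\lessapprox1$ is false for any fixed
$c>0$. The constants in the conclusion of a lemma depend only on $n$ and
on the constants in its hypotheses. Real numbers are \emph{well spaced}
if their mutual distances are $\gtrapprox1$.

The last coordinate $t(x)$ of $x\in\R^n$ is its \emph{height}. A
\emph{line} is a segment
\[ \ell(t)=(a_\ell+tv_\ell,\,t),\qquad 0\leq t\leq1,\qquad
a_\ell,v_\ell\in[0,1)^{n-1}. \]
We call $v_\ell$ its \emph{slope} and put $\dir(\ell)=(v_\ell,1)$. A
point $x$ is \emph{incident} to $\ell$ if $0\leq t(x)\leq1$ and
$|x-\ell(t(x))|\leq3n\delta$. The pair $(x,\ell)$ is then a \emph{flag}.
Two lines \emph{meet} if some point is incident to both.

\begin{definition}
A \emph{configuration} at scale $\delta$ is a set $F$ of flags whose
points are $\delta$-separated and whose lines have distinct slopes in
$\delta\Z^{n-1}$. Its sets of points and lines are $X(F)$ and $L(F)$. We
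put
\[ F(x)=\{\ell:(x,\ell)\in F\},\qquad F(\ell)=\{x:(x,\ell)\in F\}. \]
\end{definition}

Thus $\#L(F)\leq N^{n-1}$. For $\rho\geq\delta$, only $O(\rho N)$ points
of $F(\ell)$ have heights in a given interval of length $\rho$. We use
three consequences without further comment.
\begin{itemize}
\item $\#F(\ell)\lesssim N$.
\item $\#(F(\ell)\cap F(\ell'))\lesssim|v_\ell-v_{\ell'}|^{-1}$ when
$\ell\neq\ell'$.
\item Given $O(1)$ heights and $\gtrapprox N$ points of $F(\ell)$, at
least half of the points have height at distance $\gtrapprox1$ from all
the given ones.
\end{itemize}

We shall also need a familiar pruning device.

\begin{lemma}\label{prune}
Let $f_i:S\to A_i$, $i=1,2$, be maps of non-empty finite sets. There is
a non-empty $S'\subset S$ such that, for $i=1,2$, every non-empty fibre
of $f_i|_{S'}$ has at least $\#S/(2\#A_i)$ elements.
\end{lemma}

\begin{proof}
As long as some non-empty fibre is too small, delete it. Each element of
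$A_1$ or $A_2$ causes at most one deletion, so fewer than $\#S$ elements
are removed.
\end{proof}

\section{The extremal reduction}\label{reduction}

Theorem \ref{main} follows from a discrete statement.

\begin{proposition}\label{discrete}
Let $\eps$ be small enough and then $N$ large enough. If $F$ is a
configuration with $X(F)\subset\delta\Z^n$ and $\#F\geq N^{n-\eps}$,
then $\#X(F)>N^{d+\eps}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $E$ is bounded. After dilation by $2\sqrt n$, it
contains a $\Z^n$-translate of a line of each slope in $[0,1)^{n-1}$.
Only finitely many translations occur, so some translate of $E$ contains
$\gtrsim_E N^{n-1}$ lines with distinct slopes in $\delta\Z^{n-1}$.
Round their points with heights in $\delta\Z$ to the grid $\delta\Z^n$.
This gives a configuration with $\#F\gtrsim_E N^n$ and
$\#X(F)\lesssim N^n|\Nb_\delta(E)|$. By Proposition \ref{discrete},
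$\dimsup(E)\geq d+\eps$.
\end{proof}

\begin{remark}\label{hausdorff}
The Hausdorff bound follows in the usual way. After a dilation and a
translation, $E$ contains lines whose slopes form a set of positive
outer measure. If $\dim_H E<d+\eps$, we can cover $E$ by arbitrarily
small dyadic cubes, with at most $2^{j(d+\eps)}$ of side $2^{-j}$ for
each $j$. Since $\sum j^{-2}<\infty$, there are a large $j$ and a set of
slopes of outer measure $\gtrsim_E j^{-2}$ whose lines each intersect
$\gtrsim j^{-2}2^j$ of the cubes of side $\delta=2^{-j}$. Keep one such
line from each $\delta$-cube of slopes that has one, round its slope
down, and pair it with the lower corners of the cubes it intersected.
The resulting configuration violates Proposition \ref{discrete}.
\end{remark}

To prove Proposition \ref{discrete}, we first arrange that the lines
through a point do not cluster in direction.

\begin{definition}\label{extremal}
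A non-empty configuration $F$ is \emph{extremal} if there is an
$M\gtrapprox N^{d-2}$ such that
\begin{align}
\#F(\ell)&\gtrapprox N, \label{e1}\\
\#F(x)&\gtrapprox M, \label{e2}\\
\#\{m\in F(x):|v_m-v|\leq\rho\}&\lessapprox\rho^{1/2}M \label{e3}
\end{align}
for all $\ell\in L(F)$, $x\in X(F)$, $v\in\R^{n-1}$ and
$\delta\leq\rho\leq1$.
\end{definition}

In that case $\#F(x)\approx M$, and for any $v$ at least half of the
lines $m\in F(x)$ have $|v_m-v|\gtrapprox1$. Note that \eqref{e3} passes
to subsets of $F$, and that nothing is assumed about the number of
lines.

\begin{proposition}\label{reduce}
A counterexample to Proposition \ref{discrete} yields an extremal
configuration at a scale $1/N'$ with $N^{1/(2n)}\leq N'\leq N$.
\end{proposition}

\begin{proof}
We have $\#F\gtrapprox N^n$ and $\#X(F)\lessapprox N^d$. Discarding at
most half of the flags, we may assume that $\#F(x)\gtrapprox N^{d-2}$
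for all $x\in X(F)$.

For dyadic $\theta\in[\delta,1]$, a \emph{$\theta$-box} is the set of
lines for which $(a_\ell,v_\ell)$ lies in a given dyadic cube of side
$\theta$. For $f=(x,\ell)\in F$, let $\mu_\theta(f)$ count the lines of
$F(x)$ in the $\theta$-box of $\ell$, and choose $\theta(f)$ to maximize
$\theta^{-1/2}\mu_\theta(f)$. By pigeonholing there are $\theta$, $M$
and a set $F_1$ of $\gtrapprox N^n$ flags with $\theta(f)=\theta$ and
$M\leq\mu_\theta(f)<2M$. Put $N'=\theta N$. Comparison with the scale
$1$ gives
\[ (N')^{n-1}\geq M\gtrapprox\theta^{1/2}N^{d-2}
\geq\max\bigl((N')^{d-2},N^{1/2}\bigr). \]
Hence $N'\geq N^{1/(2n)}$, and $\lessapprox$ has the same meaning for
$N'$ as for $N$.

One of the $1/\theta$ cosets of $(\delta/\theta)\Z$ in $\delta\Z$
contains the heights of a set $F_2\subset F_1$ of
$\gtrapprox\theta N^n$ flags. Map each $(x,\ell)\in F_2$ to $\ell$, and
also to $(x,Q)$, where $Q$ is the $\theta$-box of $\ell$. The whole of
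$F$ has $O(\theta N^n)$ flags at these heights, and each pair $(x,Q)$
accounts for at least $M$ of them. So the second map takes
$O(\theta N^n/M)$ values. Lemma \ref{prune} leaves a non-empty set in
which each line that occurs has $\gtrapprox N'$ flags, and each pair
$(x,Q)$ that occurs has $\gtrapprox M$ flags.

Keep the flags of one surviving box $Q$, with lower corner $(a,v)$, and
apply the map
\[ (\underline x,t)\mapsto\bigl((\underline x-a-tv)/\theta,\,t\bigr). \]
The result is a configuration at scale $1/N'$ which obeys \eqref{e1} and
\eqref{e2}. Before rescaling, the lines counted in \eqref{e3} have a
common incident point and slopes in a ball of radius
$\rho\theta\geq\delta$. They therefore occupy $O(1)$ boxes of side
$\sim\rho\theta$. By the choice of $\theta(f)$, each box contributes
$O(\rho^{1/2}M)$ lines.
\end{proof}

We rename $N'$ as $N$. It remains to show that extremal configurations
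do not exist.

\section{Hairbrushes}\label{brush}

Lines which meet a common line are essentially disjoint.

\begin{lemma}\label{cordoba}
Let $F$ be a configuration, and let $H\subset L(F)$ consist of lines
meeting a line $\ell_0$. If $Y(\ell)\subset F(\ell)$ and
$\#Y(\ell)\gtrapprox N$ for each $\ell\in H$, then
\[ \#\bigcup_{\ell\in H}Y(\ell)\gtrapprox N\,\#H. \]
\end{lemma}

\begin{proof}
Let $\ell$ meet $\ell_0$ at height $t_\ell$. After discarding at most
half of $Y(\ell)$, we have $|t(x)-t_\ell|\gtrapprox1$ on $Y(\ell)$. If
$Y(\ell)$ and $Y(\ell')$ share a point of height $t$, then
\[ (t-t_{\ell'})(v_{\ell'}-v_{\ell_0})
=(t-t_\ell)(v_\ell-v_{\ell_0})+O(\delta). \]
So $v_{\ell'}$ is at distance $\lessapprox\delta$ from
$v_{\ell_0}+\R(v_\ell-v_{\ell_0})$. For fixed $\ell$ there are thus
$\lessapprox\rho N$ such $\ell'$ with $|v_{\ell'}-v_\ell|\sim\rho$, and
each shares $O(1/\rho)$ points with $\ell$. Summing over dyadic $\rho$
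and adding the terms $\ell'=\ell$, we get
\[ \sum_{\ell,\ell'\in H}\#(Y(\ell)\cap Y(\ell'))\lessapprox N\,\#H. \]
Since $\sum_\ell\#Y(\ell)\gtrapprox N\,\#H$, Cauchy--Schwarz finishes
the proof.
\end{proof}

Let $F$ be extremal and $\ell\in L(F)$. Let $H(\ell)$ be the set of
$m\in L(F)$ with $F(m)\cap F(\ell)\neq\emptyset$ and
$|v_m-v_\ell|\gtrapprox1$. We choose the implied constants so that
$H(\ell)$ contains at least half of $F(x)$ for each $x\in F(\ell)$. For
$m\in H(\ell)$, fix the height $t_{\ell,m}$ of a point of
$F(m)\cap F(\ell)$. The \emph{hairbrush} of $\ell$ is
\[ B(\ell)=\bigcup_{m\in H(\ell)}
\{z\in F(m):|t(z)-t_{\ell,m}|\gtrapprox1\}, \]
with constants chosen so that at least half of each $F(m)$ is included.
For each $z\in B(\ell)$, fix a line $m(\ell,z)\in H(\ell)$ which
contributes $z$ to this union.

\begin{lemma}\label{sizes}
If $F$ is extremal and $\ell\in L(F)$, then
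\begin{gather*}
M\approx N^{d-2},\qquad \#H(\ell)\approx N^{d-1},\qquad
\#B(\ell)\approx\#X(F)\approx N^d,\\
\#L(F)\approx N^{n-1},\qquad \#F\approx N^n.
\end{gather*}
\end{lemma}

\begin{proof}
There are $\approx NM$ flags $(x,m)\in F$ with $x\in F(\ell)$ and
$m\in H(\ell)$, and each $m$ occurs in $\lessapprox1$ of them. So
$\#H(\ell)\approx NM$, and Lemma \ref{cordoba} gives
$\#B(\ell)\gtrapprox N^2M$. As $2d-2=n$,
\[ N^n\lessapprox N^2M^2\lessapprox M\,\#B(\ell)\leq M\,\#X(F)
\lessapprox\#F\lesssim N\,\#L(F)\leq N^n. \]
Every term in this chain is therefore $\approx N^n$.
\end{proof}

\section{The high-dimensional case}\label{high}

We have $d<n-1$ when $n\geq5$, so the next proposition settles these
dimensions.

\begin{proposition}\label{pivot}
If there is an extremal configuration $F$, then
$N^{n-1}\lessapprox N^d$.
\end{proposition}

Here is the idea. Say that a point $y$ of space serves $\ell$ if it lies
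in the plane of $\ell$ and some $m\in H(\ell)$. A typical point $z$ lies
in the hairbrushes of a large fraction of the lines through a typical
point $x$, and a point $y$ collinear with $x$ and $z$ serves all of
these lines at once. So the lines served by $y$ should again form an
extremal configuration. But the parallel to $\ell$ through $y$ hits $m$
at a point $w$ which determines the direction of $\ell$, and there are
only about $N^d$ points $w$.

\begin{proof}
Let $S$ be the set of quadruples $(\ell,z,x,w)$ with
\[ \ell\in L(F),\qquad z\in B(\ell),\qquad x\in F(\ell),\qquad
w\in F(m), \]
where $m=m(\ell,z)$, such that $t_0=t_{\ell,m}$, $t(z)$, $t(x)$ and
$t(w)$ are well spaced. By Lemma \ref{sizes},
$\#S\gtrapprox N^{n+d+1}$.

Given such a quadruple, write the heights of $x,z,w$ as $t_0+r$,
$t_0+s$, $t_0+u$, and put $p=\ell(t_0)$. Up to errors $O(\delta)$,
\[ x=p+r\dir(\ell),\qquad z=p+s\dir(m),\qquad w=p+u\dir(m). \]
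Put $\lambda=u/s$. The numbers $r$, $s-r$, $\lambda$ and $1-\lambda$ all
have size $\approx1$. Let $y$ be $x+\lambda(z-x)$ rounded down to
$\delta\Z^n$. Then
\begin{equation}\label{parallel}
|y-w-(1-\lambda)r\dir(\ell)|\lessapprox\delta.
\end{equation}

Consider two maps on $S$, with values $(x,z,y)$ and $(\ell,m,w,y)$.
Given $x$ and $z$, there are $\lessapprox N$ choices of $y$, so the
first map takes $\lessapprox N^{2d+1}$ values. By \eqref{parallel} there
are also $\lessapprox N$ choices of $y$ given $\ell$ and $w$, so the
second takes $\lessapprox N^{n-1}N^{d-1}N^2=N^{n+d}$ values. Lemma
\ref{prune} gives a non-empty $S'\subset S$ on which the fibres of the
two maps have sizes $\gtrapprox N^{d-2}$ and $\gtrapprox N$
respectively.

In a fibre of the first map, each $\ell$ occurs $\lessapprox1$ times.
Indeed $\ell$ and $z$ determine $m$, $t_0$ and $s$, while the heights of
$x,z,y$ determine $\lambda$ with error $\lessapprox\delta$. So
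$u=\lambda s$ is known with error $\lessapprox\delta$, which leaves
$\lessapprox1$ choices of $w\in F(m)$.

In a fibre of the second map, each $x$ occurs $\lessapprox1$ times.
Indeed $t_0$, $r$ and $u$ are then known, and \eqref{parallel}
determines $\lambda$ with error $\lessapprox\delta$. So $s=u/\lambda$ is
known with error $\lessapprox\delta$, which leaves $\lessapprox1$
choices of $z\in F(m)$.

Now fix a $y$ which arises from $S'$. Let $F_y\subset F$ be the set of
flags $(x,\ell)$ coming from the quadruples in $S'$ with this $y$. By
the last two paragraphs, each point of $F_y$ has
$\gtrapprox N^{d-2}\approx M$ lines in $F_y$, and each line has
$\gtrapprox N$ points. Thus $F_y$ is extremal, and
$\#L(F_y)\approx N^{n-1}$ by Lemma \ref{sizes}. On the other hand, since
$y$ is fixed, \eqref{parallel} shows that $w$ determines $v_\ell$ with
error $\lessapprox\delta$. Hence
$\#L(F_y)\lessapprox\#X(F)\approx N^d$.
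\end{proof}

\section{Ruled surfaces}\label{surfaces}

From now on $n=4$. An extremal configuration has $\approx N^3$ points
and $\approx N^3$ lines, with $\approx N$ flags at each point and on
each line. Fix $k=24$.

\begin{definition}
A real polynomial on $\R^4$ is \emph{normalized} if its degree is less
than $k$ and the largest absolute value of its coefficients is $1$. A
set $\Lambda$ of lines \emph{controls} a set $R$ of points if every
normalized polynomial $P$ vanishing on the lines of $\Lambda$ satisfies
$|P|\lessapprox\delta$ on $R$.
\end{definition}

Normalized polynomials have Lipschitz constant $O(1)$ in the region we
work in. So a line controls the points incident to it. Moreover, if a
normalized $P$ is $\lessapprox\delta$ at $k$ points incident to $\ell$
with well spaced heights, then Lagrange interpolation shows that
\begin{equation}\label{lagrange}
\text{all coefficients of }t\mapsto P(\ell(t))
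\text{ are }\lessapprox\delta.
\end{equation}
In particular, $k$ lines which meet $\ell$ at well spaced heights
control all points incident to $\ell$. The goal of this section is the
following.

\begin{proposition}\label{surface}
Every extremal configuration $F$ contains a set $G$ of $\gtrapprox N^3$
flags, on distinct lines, such that $X(G)$ is controlled by $k$ lines.
\end{proposition}

Informally, the proof runs as follows. Any line lies in a hyperplane
with a fixed line $\ell_0$. There are $N^3$ lines but only $N^2$
hyperplanes through $\ell_0$, so one hyperplane holds $N$ lines. Each of
these crosses about $N$ members of $H(\ell_0)$, all in the same
hyperplane. But a hyperplane has room for only about $N$ members of
$H(\ell_0)$. We thus have two families of $N$ lines which cross each
other densely, like the rulings of a quadric.

We need two lemmas. The first measures the room in a hyperplane.

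\begin{lemma}\label{slab}
Let $F$ be extremal, $\ell_0$ a line, $\Pi$ a hyperplane and
$\theta\geq\delta$. Then $\lessapprox\theta N^2$ lines of $L(F)$ both
meet $\ell_0$ and lie in $\Nb_\theta(\Pi)$.
\end{lemma}

\begin{proof}
All points incident to these lines lie in a slab $\Nb_{C\theta}(\Pi)$.
Let $\xi$ be a unit normal to $\Pi$. For $\rho\geq\theta$, there are
$O(\rho N^3)$ lines in $L(F)$ with
$\theta+|\xi\cdot\dir(\ell)|\sim\rho$, and each has $O(\theta N/\rho)$
points in the slab. Summing over dyadic $\rho$, we see that the slab
carries $\lessapprox\theta N^4$ flags. By \eqref{e2} it contains
$\lessapprox\theta N^3$ points of $X(F)$. Now apply Lemma \ref{cordoba}
with $Y(\ell)=F(\ell)$.
\end{proof}

\begin{lemma}\label{colour}
Suppose that some flags of a configuration are coloured, using
$\lessapprox N$ colours. Let $\LL$ be a non-empty set of lines, each of
which has $\gtrapprox N$ coloured flags and $\lessapprox1$ flags of any
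one colour. Then there are $k$ colours such that $\gtrapprox\#\LL$ lines
of $\LL$ carry these colours at $k$ well spaced heights.
\end{lemma}

\begin{proof}
Each line of $\LL$ has $\gtrapprox N^k$ ordered $k$-tuples of coloured
flags with well spaced heights. These give $\gtrapprox N^k$ different
$k$-tuples of colours, out of $\lessapprox N^k$ in all. Take the most
popular one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
Fix $\ell_0\in L(F)$ and write $m(z)=m(\ell_0,z)$. Let $F'$ be the set
of $(z,\ell)\in F$ with $z\in B(\ell_0)$ and
$|v_\ell-v_{m(z)}|\gtrapprox1$. With suitable constants this includes
half of the flags at each point of $B(\ell_0)$, so $\#F'\gtrapprox N^4$.
Hence $\gtrapprox N^3$ lines have $\#F'(\ell)\gtrapprox N$.

Each of these lines lies in a hyperplane containing $\ell_0$. The unit
normals of such hyperplanes form a $2$-sphere, which has a $\delta$-net
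of size $O(N^2)$. So there are a hyperplane $\Pi\supset\ell_0$ and a set
$\LL$ of $\gtrapprox N$ of these lines which lie within $O(\delta)$ of
$\Pi$.

Give the colour $m(z)$ to each $(z,\ell)\in F'$ with $\ell\in\LL$. The
line $m(z)$ is within $O(\delta)$ of $\Pi$ at the two well spaced
heights $t(z)$ and $t_{\ell_0,m(z)}$. All of it is therefore at distance
$\lessapprox\delta$ from $\Pi$, and by Lemma \ref{slab} there are
$\lessapprox N$ colours. A colour $m$ occurs $\lessapprox1$ times on
$\ell$, because it occurs only if $|v_\ell-v_m|\gtrapprox1$. Lemma
\ref{colour} now gives lines $m_1,\dots,m_k$ and a set $\LL'\subset\LL$
of $\gtrapprox N$ lines which meet them at well spaced heights. By
\eqref{lagrange}, $m_1,\dots,m_k$ control
$\bigcup_{\ell\in\LL'}F(\ell)$.

It remains to find $\gtrapprox N^3$ different lines through these
points. Let $\xi$ be a unit normal to $\Pi$. For a parameter
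$\theta\geq\delta$, call a line $m$ \emph{steep} if
$|\xi\cdot\dir(m)|\geq\theta$. Let $\ell\in\LL'$. A line which meets
$\ell$ and is not steep lies within $O(\theta)$ of $\Pi$, so by Lemma
\ref{slab} there are $\lessapprox\theta N^2$ such lines in $L(F)$. Since
$\#H(\ell)\approx N^2$, we can fix $\theta\approx1$, independent of
$\ell$, so that at least half of $H(\ell)$ is steep. Recall that
$\#F(\ell)\lesssim N$ and $\#F(x)\lessapprox N$. It follows that there
is a set $Y(\ell)\subset F(\ell)$ of $\gtrapprox N$ points $x$ for which
$F(x)$ contains $\gtrapprox N$ steep lines.

All lines of $\LL'$ meet $m_1$. By Lemma \ref{cordoba}, the set
$R=\bigcup_{\ell\in\LL'}Y(\ell)$ has $\gtrapprox N^2$ points. So there
are $\gtrapprox N^3$ flags $(x,m)\in F$ with $x\in R$ and $m$ steep. As
$R$ is within $O(\delta)$ of $\Pi$, a steep line occurs in
$\lessapprox1$ of them. Form $G$ by keeping one flag for each line that
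occurs.
\end{proof}

\section{The four-dimensional case}\label{four}

Let $F$ be extremal. Any set of at least half of its flags contains an
extremal configuration. To see this, apply Lemma \ref{prune} to the maps
$(x,\ell)\mapsto x$ and $(x,\ell)\mapsto\ell$, and use the sizes in
Lemma \ref{sizes}.

We may therefore remove disjoint sets $G_1,\dots,G_J$ as in Proposition
\ref{surface} from $F$, one after another, until fewer than half of the
flags remain. The implied constants are the same at every step, so
$J\lessapprox N$. Give the colour $j$ to the flags of $G_j$. Each colour
occurs at most once on each line, and $\gtrapprox N^3$ lines have
$\gtrapprox N$ coloured flags.

By Lemma \ref{colour} there are $j_1,\dots,j_k$ such that
$\gtrapprox N^3$ lines have flags in $G_{j_1},\dots,G_{j_k}$ at well
spaced heights. The points of these $k$ sets are controlled by at most
$k^2$ lines in total. This contradicts the following lemma.

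\begin{lemma}\label{final}
Let $R\subset\R^4$ be controlled by at most $k^2$ lines. Then there
cannot be $\gtrapprox N^3$ lines, with distinct slopes in $\delta\Z^3$,
each incident to $k$ points of $R$ with well spaced heights.
\end{lemma}

Once this lemma is proved, extremal configurations are ruled out for all
$n\geq4$. Proposition \ref{discrete} and Theorem \ref{main} then follow
from Proposition \ref{reduce}.

\section{Polynomials}\label{poly}

\begin{proof}[Proof of Lemma \ref{final}]
Suppose that $\LL$ is such a set of lines. For a polynomial of degree
less than $k$, vanishing on a line amounts to $k$ linear conditions. The
space of these polynomials has dimension
\[ \binom{k+3}{4}>\frac{k^4}{24}=k^3. \]
So some normalized $P$ vanishes on all the controlling lines, and
\eqref{lagrange} holds for every $\ell\in\LL$.

Split $P$ into homogeneous parts $P_0,\dots,P_{k-1}$, and let $\|P_i\|$
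be the largest absolute value of a coefficient of $P_i$. Put
$K=N^{1/k}$, and choose $j$ to maximize $K^j\|P_j\|$. The maximum is at
least $1$, so
\[ \delta\leq\|P_j\|/K,\qquad \|P_i\|\leq\|P_j\|/K\quad\text{for }i>j. \]
The coefficient of $t^j$ in $P(\ell(t))$ is
$P_j(v_\ell,1)+O(\|P_j\|/K)$. By \eqref{lagrange}, the polynomial
$p(v)=P_j(v,1)/\|P_j\|$ satisfies $|p(v_\ell)|\lessapprox1/K$ for all
$\ell\in\LL$.

A polynomial of degree less than $k$ in $r\leq3$ variables which is
$\lessapprox1/K$ at $\gtrapprox N^r$ points of $(\delta\Z\cap[0,1))^r$
has all coefficients $\lessapprox1/K$. This is trivial for $r=0$. For
$r\geq1$, there are $\gtrapprox N$ values of the last variable whose
slices each contain $\gtrapprox N^{r-1}$ of the points. Choose $k$ well
spaced values among them, use induction on each of the $k$ slices, and
apply Lagrange interpolation in the last variable.

Thus all coefficients of $p$ are $\lessapprox1/K$. One of them is
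$\pm1$, so $N^{1/k}\lessapprox1$. This is false when $\eps$ is small and
$N$ is large.
\end{proof}

\end{document}
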